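\documentclass[10pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\bA}{\mathbf A}
\newcommand{\bF}{\mathbf F}
\newcommand{\bj}{\mathbf j}
\newcommand{\bL}{\boldsymbol\Lambda}
\newcommand{\En}{\dot{\mathcal H}^1}
\newcommand{\Al}{A^{\mathrm{low}}}
\newcommand{\Af}{A^{\mathrm{free}}}
\newcommand{\out}{\mathrm{out}}

\begin{document}

\title[A short proof of probabilistic GWP for the Maxwell-Klein-Gordon equation]{A short proof of probabilistic small data global well-posedness \\ for the energy-critical Maxwell-Klein-Gordon equation}
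\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Krieger, L\"uhrmann and Staffilani that the energy-critical Maxwell-Klein-Gordon equation in the Coulomb gauge is globally well-posed, with high probability, for small random data below the energy regularity. The small energy estimates of Krieger, Sterbenz and Tataru are used as they stand, and no new parametrix is constructed. The rough waves solve a paradifferential equation exactly, a commutator estimate shows that one of their Strichartz norms is small, and interpolation turns this single gain into the nonlinear estimates.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A nonlinear wave equation can often be solved below its scaling-critical regularity if the initial data are chosen at random. For geometric wave equations, the first global result of this kind is the theorem of Krieger, L\"uhrmann and Staffilani~\cite{KLS} on the energy-critical Maxwell-Klein-Gordon equation. In this paper we prove their theorem, in full, by a much shorter argument.

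\medskip

We work on $\R^{1+4}$ with the metric $\operatorname{diag}(-1,1,1,1,1)$, so that $\Box=-\partial_t^2+\Delta$. The unknowns are a real $1$-form $A=(A_0,A_x)$ and a complex scalar field $\phi$. Set $D_\alpha=\partial_\alpha+iA_\alpha$ and
\[
 J_\alpha=-\Im\bigl(\phi\overline{D_\alpha\phi}\bigr)=\Im(\bar\phi\,\partial_\alpha\phi)+A_\alpha|\phi|^2 .
\]
In the Coulomb gauge $\dv A_x=0$ the Maxwell-Klein-Gordon system is
\begin{equation}\tag{MKG-CG}
 \Box A_x=\cP J_x,\qquad D^\alpha D_\alpha\phi=0,\qquad \Delta A_0=J_0,
\end{equation}
where $\cP$ is the Leray projection. We write $U=(A,\phi)$ and $u[t]=(u,\partial_tu)(t)$. The initial data are $U[0]=(A_x[0],\phi[0])$. For smooth solutions the second equation gives $\partial^\alpha J_\alpha=0$, and hence
\begin{equation}\label{eq:dtA0}
 \partial_tA_0=\Delta^{-1}\dv J_x .
\end{equation}
The scaling $U\mapsto\lambda U(\lambda t,\lambda x)$ preserves both the system and the energy space $\En=\dot H^1\times L^2$. With $\cN_{ij}(u,v)=\partial_iu\,\partial_jv-\partial_ju\,\partial_iv$, the main quadratic terms are null forms:
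\begin{equation}\label{eq:null}
 \cP_j(u\nabla_xv)=\sum_i\Delta^{-1}\partial_i\cN_{ij}(u,v),\qquad
 A_x\cdot\nabla_x\phi=\sum_{i,j}\cN_{ij}(\Delta^{-1}\partial_iA_j,\phi).
\end{equation}

Klainerman-Machedon~\cite{KM} found this structure and used it to solve the finite energy problem in three dimensions. Almost optimal local results are due to Selberg~\cite{Sel} in four dimensions and to Machedon-Sterbenz~\cite{MS} in three, where a further trilinear cancellation was uncovered. Small critical data were treated by Rodnianski-Tao~\cite{RT} in dimensions six and higher and by Krieger-Sterbenz-Tataru~\cite{KST} in dimension four. The large energy problem was solved by Oh-Tataru~\cite{OT2,OT3} and by Krieger-L\"uhrmann~\cite{KL}.

\subsection{Randomization procedure}

We use the Wiener randomization of~\cite{ZF,LM,BOP}. Fix an even function $0\le\varphi\in C_c^\infty((-1,1)^4)$ with $\sum_{m\in\Z^4}\varphi(\xi-m)=1$. Let $g_m,\tilde g_m,h_m,\tilde h_m$, $m\in\Z^4$, be standard complex Gaussians on a probability space $(\Omega,\mathcal F,\PP)$. They are independent except for the constraints $g_{-m}=\overline{g_m}$ and $\tilde g_{-m}=\overline{\tilde g_m}$, which make $g_0$ and $\tilde g_0$ real.

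Put $\cH^s=H^s\times H^{s-1}$. Given real divergence-free $(a,b)\in\cH^s$ and complex $(\phi_0,\phi_1)\in\cH^s$, define $U^\omega[0]=(A_x^\omega[0],\phi^\omega[0])$ by
\begin{equation}\label{eq:data}
 A_x^\omega[0]=\sum_{m\in\Z^4}\varphi(D-m)\,(g_ma,\tilde g_mb),\qquad
 \phi^\omega[0]=\sum_{m\in\Z^4}\varphi(D-m)\,(h_m\phi_0,\tilde h_m\phi_1).
\end{equation}
Let $f^0$ be the term $m=0$ of $U^\omega[0]$, and for $n\ge1$ let $f^n$ be the sum of the terms with $2^{n-1}\le|m|<2^n$. The blocks $f^n$ are independent, and their $A_x$ components are real and divergence-free.

\subsection{Main result}

In the approach to random data introduced by Bourgain~\cite{B96} and Burq-Tzvetkov~\cite{BT}, one subtracts the free evolution of the data and solves for a smoother remainder. This does not work for (MKG-CG), because the term $A^\alpha\partial_\alpha\phi$ gains no regularity when $A$ has much lower frequency than $\phi$. Bringmann~\cite{Br} met the same obstruction for a derivative wave equation. He evolved each dyadic block of the data by a linear equation whose coefficients come from the earlier, independent blocks. The random averaging operators of Deng-Nahmod-Yue~\cite{DNY} rest on a related idea, and other random geometric wave equations are studied in~\cite{BLS,BR}. By combining Bringmann's scheme with the theory of~\cite{KST}, Krieger, L\"uhrmann and Staffilani obtained the following result.

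We call a solution \emph{smooth} if $U\in C_t\dot H^1$ and all derivatives of $U$ of order at least one lie in $C_tL^2$. Smooth solutions are determined by their data, see Lemma~\ref{lem:stab}. The spaces $S^1$ and $Y^1$, which have energy regularity, are recalled in Section~\ref{sec:spaces}.

\begin{theorem}[{\cite[Theorem 1.1]{KLS}}]\label{thm:main}
There are absolute constants $\delta_*,\varepsilon,c>0$ such that the following holds. Let $1-\delta_*<s<1$, let $U^\omega[0]$ be given by~\eqref{eq:data}, and set $D=\|(a,b)\|_{\cH^s}+\|(\phi_0,\phi_1)\|_{\cH^s}$. Then there is an event $\Sigma$ with
\[
 \PP(\Sigma^c)\lesssim\exp\bigl(-c\,\varepsilon^2/D^2\bigr)
\]
on which, for every $n\ge0$, (MKG-CG) has a unique global smooth solution $U^{(n)}$ with the truncated data $f^0+\dots+f^n$. On $\Sigma$ the sequence $(A_x^{(n)},A_0^{(n)},\phi^{(n)})$ converges in
\[
 \bigl(C^0_tH^s_x+S^1\bigr)\times Y^1\times\bigl(C^0_tH^s_x+S^1\bigr),
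\]
and its limit is a global distributional solution of (MKG-CG) with data $U^\omega[0]$.
\end{theorem}

As in~\cite{KLS}, the solution is unique in the sense that it is the limit of these canonical smooth approximations.

\subsection{Overview of proof ideas}

The proof in~\cite{KLS} reopens the deterministic theory in three places. It extends the parametrix of~\cite{KST} to rough free potentials. It builds a second parametrix for the rough part of $\phi$, whose errors are removed by an infinite iteration over strings of frequencies. Finally, it reproves the multilinear estimates for inputs in a space with five components. The three observations below replace these steps. We quote only the estimates of~\cite{KST} collected in Theorem~\ref{thm:KST}, and we use neither the lemmas of~\cite{KLS} nor the large data theory.

\medskip

\noindent{\it One dispersive norm is enough.}
We call a wave dispersed if its $L^2_tL^8_x$ norm is much smaller than its energy. Apart from the paradifferential term, every interaction decays exponentially in the spread $d$ of its dyadic frequencies. It therefore suffices to prove a gain from dispersion with an arbitrary loss $2^{Cd}$, and to take a geometric mean. Such lossy bounds need only Strichartz and $X^{s,b}$ norms. The principle that dispersion improves balanced interactions is due to Sterbenz-Tataru~\cite{ST}, and Oh-Tataru~\cite{OT2} applied it to (MKG-CG).

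\medskip

\noindent{\it Potentials are measured as operators.}
We measure $A$ by the operator norm of the paradifferential term it generates. A free potential is non-perturbative only because these norms fail to be summable over dyadic frequencies. For the random blocks $f^n$, $n\ge1$, dispersion makes them summable. Thus only the free potential of the block $f^0$ is non-perturbative. It has small energy, so the linear estimate of~\cite{KST} applies to it unchanged.

\medskip

\noindent{\it A commutator replaces the probabilistic parametrix.}
We keep the induction on frequency of~\cite{Br,KLS}. As in~\cite{Br}, the rough wave at frequency $2^n$ is an exact solution of a linear equation, and we show that the flow approximately preserves the Fourier support of each unit-scale piece. Here this follows from translation invariance alone. The potential is cut off at frequency $2^{3n/4}$, so the flow commutes with localization to a ball of radius $2^{7n/8}$ up to an error $2^{-n/8}$. The inequalities of Bernstein and Khintchine then give dispersion.

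\section{Preliminaries}

\subsection{Global small constants}

The constant $\delta$ is the off-diagonal gain in Theorem~\ref{thm:KST}. It determines the exponents $\gamma,\theta\in(0,\frac12]$ of Proposition~\ref{prop:nonlinear}. We then set
\[
 \sigma=\min\{\gamma/16,\ \theta/1000\},\qquad \delta_*=\sigma/2,
\]
and choose $\varepsilon$ last. Unless indicated, implicit constants and the letters $c,C$ do not depend on $\varepsilon$, $n$, $s$ or the data. We write $\nabla=\nabla_{t,x}$, $L^qL^r=L^q_tL^r_x$ and $k_+=\max\{k,0\}$.

\subsection{Probability theory}

Let $X_\nu$ be independent standard Gaussians, and let $\|\cdot\|$ be a Hilbert norm or the norm of $L^2L^8$. The inequalities of Khintchine and Minkowski give
\begin{equation}\label{eq:khin}
 \Bigl(\mathbb E\,\Bigl\|\sum_\nu X_\nu F_\nu\Bigr\|^p\Bigr)^{1/p}\lesssim\sqrt p\,\Bigl(\sum_\nu\|F_\nu\|^2\Bigr)^{1/2},\qquad 1\le p<\infty .
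\end{equation}
By Chebyshev's inequality, if $\|X\|_{L^p(\Omega)}\lesssim\sqrt p\,K$ for all such $p$, then
\begin{equation}\label{eq:tail}
 \PP(|X|>\lambda)\lesssim\exp(-c\lambda^2/K^2).
\end{equation}

\subsection{Frequency and sector projections}

Let $\chi$ be an even bump function equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. For real $k$ let $P_{\le k}$ have symbol $\chi(2^{-k}|\xi|)$, and for $k\in\Z$ let $P_k=P_{\le k}-P_{\le k-1}$. The operators $Q_j$ localize the modulation $\bigl||\tau|-|\xi|\bigr|$ to size $2^j$ in the same way. For $l\ge0$, the multipliers $P^\kappa_l$ form a smooth partition of unity in $\xi/|\xi|$, subordinate to finitely overlapping caps $\kappa\subset\mathbb S^3$ of size $2^{-l}$.

A function is \emph{at frequency $2^k$} if its spatial Fourier support lies in $\{2^{k-2}\le|\xi|\le2^{k+2}\}$. If $P_k$ is applied to a product of functions at frequencies $2^{k_1},\dots,2^{k_p}$, the \emph{spread} of the interaction is
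\[
 d=\max\{k,k_1,\dots,k_p\}-\min\{k,k_1,\dots,k_p\}.
\]
The interaction vanishes unless the two largest of these indices differ by $O(1)$.

\subsection{Smooth solutions}

\begin{lemma}\label{lem:stab}
Let $U,U'$ be smooth solutions on $[-T,T]$, with $\nabla U$ and $\nabla U'$ bounded by $K$ in $L^\infty H^3$. Then $\|\nabla(U-U')\|_{L^\infty L^2}\lesssim_{K,T}\|U[0]-U'[0]\|_{\En}$.
\end{lemma}

\begin{proof}
Both solutions are bounded in $L^4_x\cap L^\infty_x$, and their gradients are bounded in $L^2_x\cap L^\infty_x$. Let $e(t)=\|\nabla(A_x-A_x',\phi-\phi')(t)\|_{L^2}$. The right-hand side of
\[
 (\Delta-|\phi|^2)(A_0-A_0')=\Im\bigl(\bar\phi\,\partial_t\phi-\bar\phi'\partial_t\phi'\bigr)+\bigl(|\phi|^2-|\phi'|^2\bigr)A_0'
\]
is $O(e)$ in $L^{4/3}\subset\dot H^{-1}$, so $A_0-A_0'=O(e)$ in $\dot H^1$. Also $J_x-J_x'=O(e)$ in $L^{4/3}$, so $\partial_t(A_0-A_0')=O(e)$ in $L^2$ by~\eqref{eq:dtA0}. Hence $\Box(A_x-A_x',\phi-\phi')=O(e)$ in $L^2$, and Gronwall's inequality applies.
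\end{proof}

\section{Function spaces}\label{sec:spaces}

\subsection{Review of the functional framework from~\cite{KST}}

Let $X^{0,b}_p$ be the $\ell^p_j$ norm of $2^{bj}\|Q_ju\|_{L^2L^2}$. The norms of~\cite[Section 3]{KST} are
\begin{gather*}
 \|F\|_N^2=\sum_k\|P_kF\|^2_{L^1L^2+X_1^{0,-1/2}},\qquad
 \|u\|_{S^1}^2=\sum_k\|\nabla P_ku\|_{S_k}^2+\Bigl(\sum_k\|\Box P_ku\|_{L^2\dot H^{-1/2}}\Bigr)^2,\\
 \|A_0\|_{Y^1}\simeq\|\nabla A_0\|_{L^\infty L^2}+\|\nabla A_0\|_{L^2\dot H^{1/2}} .
\end{gather*}
We also use
\[
 \|F\|_G=\|F\|_N+\sum_k\|P_kF\|_{L^2\dot H^{-1/2}},\qquad
 \|A_0\|_Y=\|\nabla_xA_0\|_{L^\infty L^2}+\|\nabla A_0\|_{L^2\dot H^{1/2}},
\]
and $\|u\|_{\ell^2S^1}=(\sum_k\|P_ku\|_{S^1}^2)^{1/2}\lesssim\|u\|_{S^1}$.

The norm $S_k$ combines Strichartz, $X^{s,b}$ and null frame norms, and we do not need its full definition. All the spaces above are invariant under dyadic scaling, complex conjugation and translations. In particular, convolution with an integrable kernel is bounded on them. For $u$ at frequency $2^k$ we have
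\begin{equation}\label{eq:S}
 \|\nabla u\|_{L^\infty L^2}+2^{-5k/6}\|\nabla u\|_{L^2L^6}+\|\nabla u\|_{X_\infty^{0,1/2}}+2^{-k/2}\|\Box u\|_{L^2L^2}\lesssim\|u\|_{S^1}.
\end{equation}

For a large absolute constant $C_0\ge10$ define the paradifferential operator
\[
 \Pi_Au=2i\sum_kP_{\le k-C_0}A^\alpha\,\partial_\alpha P_ku .
\]
A \emph{free potential} is a real $1$-form with $A_0=0$, $\dv A_x=0$ and $\Box A_x=0$. Let $\Box^{-1}$ solve the wave equation with zero data, and set
\[
 \bj_\alpha(u,v)=\tfrac12\Im(\bar u\,\partial_\alpha v+\bar v\,\partial_\alpha u),\qquad
 \bA^{\rm quad}(u,v)=\bigl(\Delta^{-1}\bj_0,\ \Box^{-1}\cP\bj_x\bigr).
\]

\begin{theorem}[Krieger-Sterbenz-Tataru~\cite{KST}]\label{thm:KST}
There is $\delta>0$ such that the following hold.
\begin{enumerate}
\item[(a)] Let $A$ be a free potential with $\|A[0]\|_{\En}$ sufficiently small. For $f\in\En$ and $F\in G$, the problem $(\Box+\Pi_A)u=F$, $u[0]=f$, has a unique solution in $S^1$, and $\|u\|_{S^1}\lesssim\|f\|_{\En}+\|F\|_G$.
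\item[(b)] Let $u,v$ be at frequencies $2^{k_1},2^{k_2}$, and let $d$ be the spread of $k,k_1,k_2$. Then
\[
 \|P_k\cN_{ij}(u,v)\|_N\lesssim2^k2^{-\delta d}\|u\|_{S^1}\|v\|_{S^1}.
\]
\item[(c)] With $u,v,d$ as in (b), let $A=P_k\bA^{\rm quad}(u,v)$, and let $w$ be at frequency $2^{k_3}$ with $k_3\ge k+C_0$. Then
\[
 \|A^\alpha\partial_\alpha w\|_N\lesssim2^{-\delta\min\{d,\,k_3-k\}}\|u\|_{S^1}\|v\|_{S^1}\|w\|_{S^1}.
\]
\end{enumerate}
\end{theorem}

Part (a) is the linear estimate proved in Sections 6--11 of~\cite{KST}, and (b) is estimate (131) in Theorem 12.1 there. Part (c) is the dyadic form of Steps 3--5 in~\cite[Subsection 4.3]{KST}. We indicate where its gain is found in Section 12 of that paper, taking $u,v,w$ of unit norm.

Let $\cH^*$ select the part of $A^\alpha\partial_\alpha w$ in which the modulation of $A$ is $O(2^k)$ and dominates those of $w$ and of the output. Let $\cH A$ be the part of $A$ whose modulation is $O(2^k)$ and dominates those of $u$ and $v$. By (132) and its counterpart for $A_0$, the part $I-\cH^*$ is bounded by $\|A_x\|_{S^1}+\|A_0\|_Y$. This is $O(2^{-\delta d})$ by (b) and H\"older's inequality, see Subsection~\ref{subsec:products}. By (133) and its counterpart, the part $\cH^*$ is bounded by an auxiliary norm of $A$ of $L^1L^\infty$ type. If $k\ge\max\{k_1,k_2\}-C$, that norm is $O(2^{-\delta d})$ by (134), (135) and, for $A_0$, H\"older's inequality. Otherwise it is $O(2^{-\delta d})$ for $A-\cH A$, by (134) and (141). The remaining term $\cH^*(\cH A^\alpha\partial_\alpha w)$ is the sum of the three null forms of~\cite{MS}, which (136)--(138) bound by $2^{\delta(k-\min k_i)}$.

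\subsection{The dispersive norm and the operator norm}

For $u$ at frequency $2^k$ define
\[
 \|u\|_{W_k}=2^{-2k}\|\nabla^2u\|_{L^2L^8},\qquad
 \|u\|_{E_k}=\inf\sum_\nu\|u_\nu\|_{S^1}^{1-\theta}\|u_\nu\|_{W_k}^\theta ,
\]
where the infimum is over finite decompositions $u=\sum_\nu u_\nu$ into functions at frequency $2^k$. Thus $E_k$ is a real interpolation norm with parameters $(\theta,1)$. For general $u$ let $\|u\|_W=\sum_k\|P_ku\|_{W_k}$. Since $\partial_t^2=\Delta-\Box$, estimate~\eqref{eq:S} and Bernstein's inequality give, at frequency $2^k$,
\begin{equation}\label{eq:WES}
 \|\nabla^2u\|_{L^2L^6}\lesssim2^{11k/6}\|u\|_{S^1},\qquad \|u\|_{W_k}\lesssim\|u\|_{E_k}\lesssim\|u\|_{S^1}.
\end{equation}
For $U=(A,\phi)$ we use a strong and a weak dyadic norm,
\[
 \langle U\rangle_k=\|P_k(A_x,\phi)\|_{S^1}+\|P_kA_0\|_Y,\qquad
 |U|_k=\|P_k(A_x,\phi)\|_{E_k}+\|P_kA_0\|_Y .
\]
A \emph{configuration} is a pair $U=\sum_kP_kU$ with $A$ real, $\dv A_x=0$ and $\sum_k\langle U\rangle_k^2<\infty$.

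Finally, we measure potentials by the translation invariant seminorm
\[
 \|A\|_M=\|\Pi_A\|_{\ell^2S^1\to G}.
\]
Clearly $\|A\|_M\le\sum_k\|P_kA\|_M$. By inspection of Fourier supports,
\begin{equation}\label{eq:local}
 \|P_k\Pi_Au\|_G\lesssim\|A\|_M\sum_{|j-k|\le3}\|P_ju\|_{S^1}.
\end{equation}

\section{Induction on frequency procedure}\label{sec:induction}

This section is deterministic. We construct the solutions $U^{(n)}$ under conditions on the blocks $f^n$ that are shown in Section~\ref{sec:proof} to hold with high probability.

\subsection{Decomposition of the nonlinearity}

Set
\[
 \bA(U)=\bigl(\Delta^{-1}J_0,\ \Box^{-1}\cP J_x\bigr),\qquad
 \bF(U)=\bigl(\Pi_A\phi-2iA^\alpha\partial_\alpha\phi\bigr)+i(\partial_tA_0)\phi+A^\alpha A_\alpha\phi .
\]
If $\Af$ is the free potential with data $A_x[0]$, then (MKG-CG) reads
\begin{equation}\label{eq:system}
 A=\Af+\bA(U),\qquad(\Box+\Pi_A)\phi=\bF(U).
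\end{equation}
We collect the nonlinear terms in the triple $\bL(U)=(\bA(U),\bF(U),J(U))$, which we measure by
\[
 \|(A,F,J)\|_\out=\|A_x\|_{S^1}+\|A_0\|_Y+\|A\|_M+\|F\|_G+\|J\|_{L^\infty\dot H^{-1}} .
\]
The map $\bL$ is a finite sum of real bilinear and trilinear forms $\Lambda$ evaluated at $U$. In defining these forms we polarize the quadratic part of $J$ as $\bj$, and we write $A_x\cdot\nabla_x\phi$ as in~\eqref{eq:null}.

\subsection{The main estimates}

The first of the two estimates that drive the induction is proved in Section~\ref{sec:multilinear}.

\begin{proposition}[Nonlinear estimates]\label{prop:nonlinear}
There are $\gamma,\theta\in(0,\frac12]$ such that the following hold.
\begin{enumerate}
\item[(a)] Every free potential satisfies $\|P_kA\|_M\lesssim\|P_kA\|_{E_k}$.
\item[(b)] Each $p$-linear form $\Lambda$ in $\bL$ satisfies
\[
 \|P_k\Lambda(P_{k_1}U_1,\dots,P_{k_p}U_p)\|_\out\lesssim2^{-\gamma d}\prod_{i=1}^p|U_i|_{k_i}.
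\]
\end{enumerate}
\end{proposition}

We use it through frequency envelopes, as in~\cite{Tao}. Call a positive sequence $(e_k)$ \emph{slowly varying} if $e_j\le2^{\gamma|j-k|/4}e_k$ for all $j,k$. Let $e,e'$ be slowly varying with $e'_k\lesssim1$. Summing (b) over the input frequencies gives
\begin{equation}\label{eq:envelope}
 |U|_k+|U'|_k\le e_k',\quad|U-U'|_k\le e_k\ \text{ for all }k
 \quad\Longrightarrow\quad\|P_k(\bL(U)-\bL(U'))\|_\out\lesssim e_k'e_k .
\end{equation}

The second estimate is proved in Section~\ref{sec:flow}. Call $A$ \emph{admissible} if $A=\Af+B$, where $\Af$ is a free potential and $\|\Af[0]\|_{\En}+\|B\|_M\le\varepsilon_1$. Here $\varepsilon_1$ is a small absolute constant, and $\varepsilon\ll\varepsilon_1$.

\begin{proposition}[Linear estimate]\label{prop:linear}
The conclusion of Theorem~\ref{thm:KST}(a) holds for every admissible $A$. Moreover,
\begin{equation}\label{eq:linear}
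 \|P_ku\|_{S^1}\lesssim\sum_j2^{-10|j-k|}\bigl(\|P_jf\|_{\En}+\|P_jF\|_G\bigr).
\end{equation}
\end{proposition}

\subsection{Decomposition into rough and smooth components}

Let $\Al$ be the free potential whose data are the $A_x$ component of $f^0$. We start from the exact solution $U^{(-1)}=(\Al,0)$ and seek, for $n\ge0$,
\[
 U^{(n)}=U^{(n-1)}+\cR^n+V^n,\qquad\cR^n=(\cA^n,\Phi^n),\qquad V^n=(B^n,v^n),\qquad V^n[0]=0 .
\]
The rough component $\cR^n$ is defined as follows. We put $\cA^0=0$, and for $n\ge1$ we let $\cA^n$ be the free potential whose data are the $A_x$ component of $f^n$. The wave $\Phi^n$ takes its data from the $\phi$ component of $f^n$ and solves
\begin{equation}\label{eq:rough}
 (\Box+\Pi_{\tilde A^n})\Phi^n=0,\qquad\tilde A^n=P_{\le1+3n/4}A^{(n-1)}.
\end{equation}
The cutoff leaves $\Al$ unchanged. The condition imposed at stage $n$ is
\begin{equation}\tag{$\mathrm C_n$}
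 \|f^n\|_{\En}\le\varepsilon2^{\sigma n}\qquad\text{and, if }n\ge1,\qquad\|\cR^n\|_W\le\varepsilon2^{-n/100}.
\end{equation}

Write $U'=(A',\phi')=U^{(n-1)}$ and $U=(A,\phi)=U'+\cR^n+V$. Subtracting the equations~\eqref{eq:system} for $U$ and $U'$, we see that $U$ is a solution if $V=(B,v)$ solves the forced system
\begin{equation}\label{eq:forced}
 \left\{\begin{aligned}
  B&=\bA(U)-\bA(U'),\\
  (\Box+\Pi_{A'})v&=\bF(U)-\bF(U')-\Pi_{\cA^n+B}\,\phi-\Pi_{A'-\tilde A^n}\Phi^n,\qquad v[0]=0 .
 \end{aligned}\right.
\end{equation}

To define the norm for $V$, assume $(\mathrm C_0)$ and set
\[
 c_k=2^{\sigma k}+\varepsilon^{-1}\sum_j2^{-\sigma|j-k|}\|P_jf^0\|_{\En}\quad(k\le0),\qquad c_k=c_0\quad(k>0).
\]
Then $c_0\ge1$ and $\sum_{k\le0}c_k^2\lesssim1$. Let
\[
 \beta_k=c_k2^{-4\sigma k_+},\qquad w^n_k=c_k\min\bigl\{2^{\sigma k_+},\,2^{5\sigma n-4\sigma k_+}\bigr\},\qquad
 \|V\|_{(n)}=\sup_k\frac{\langle V\rangle_k}{w^n_k}+\|B\|_M .
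\]
The sequences $\beta$ and $w^n$ will bound the weak and the strong norms of $U^{(n)}$, respectively. They are slowly varying because $4\sigma\le\gamma/4$. For $0\le m\le n$ they satisfy
\begin{equation}\label{eq:weights}
 \beta_k\le w^m_k\le w^n_k\le2^{5\sigma n}\beta_k,\qquad w^n_k\ge2^{\sigma n-4\sigma|k-n|},\qquad
 \sum_k\beta_kw^n_k\lesssim1,\qquad\|w^n\|_{\ell^2}\lesssim2^{\sigma n}.
\end{equation}

\subsection{Global existence for the forced system}

\begin{proposition}[Induction step]\label{prop:step}
Let $n\ge0$ and assume $(\mathrm C_0)$. Suppose that for $0\le m<n$ the condition $(\mathrm C_m)$ holds, $U^{(m)}$ is a smooth solution of~\eqref{eq:system}, and
\begin{equation}\label{eq:hyp}
 \|V^m\|_{(m)}\le\varepsilon2^{-6\sigma m}.
\end{equation}
Then $A^{(n-1)}$ and $\tilde A^n$ are admissible, so that $\cR^n$ is defined. If $(\mathrm C_n)$ also holds, then~\eqref{eq:forced} has a solution $V^n$ satisfying~\eqref{eq:hyp} with $m=n$, the solution $U^{(n)}$ is smooth, and
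\begin{equation}\label{eq:increment}
 \|(B^n_x,v^n)\|_{S^1}+\|B_0^n\|_{Y^1}\lesssim2^{-5\sigma n},\qquad\|\nabla U^{(n)}\|_{L^\infty H^3}\lesssim_n1 .
\end{equation}
\end{proposition}

\begin{proof}
\noindent{\it Step 1: Bounds for the components.}
Let $m\ge1$. If $\tilde A^m$ is admissible and $(\mathrm C_m)$ holds, then~\eqref{eq:linear}, the definition of $E_k$ and the inequality $\theta/100\ge10\sigma$ give
\begin{equation}\label{eq:R}
 \langle\cR^m\rangle_k\lesssim\varepsilon2^{\sigma m}2^{-10|k-m|},\qquad
 \|P_k\cA^m\|_M+|\cR^m|_k\lesssim\varepsilon2^{-9\sigma m}2^{-5|k-m|}.
\end{equation}
The bound for $\|P_k\cA^m\|_M$ comes from Proposition~\ref{prop:nonlinear}(a) and does not involve $\tilde A^m$. With~\eqref{eq:hyp} it gives $\|A^{(m-1)}-\Al\|_M\lesssim\varepsilon$ for $0\le m\le n$. Hence $A^{(m-1)}$ and $\tilde A^m$ are admissible for these $m$.

Now assume $(\mathrm C_n)$, so that~\eqref{eq:R} holds for $1\le m\le n$. By~\eqref{eq:linear} we also have $\langle U^{(-1)}\rangle_k+\langle\cR^0\rangle_k\lesssim\varepsilon\beta_k$. Let $\mathcal B$ be the complete metric space of configurations $V$ with $V[0]=0$ and $\|V\|_{(n)}\le\varepsilon2^{-6\sigma n}$. Take $V\in\mathcal B$, and write $V^n=V$ for the moment. By~\eqref{eq:weights},
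\begin{equation}\label{eq:weakinc}
 |\cR^m|_k+\langle V^m\rangle_k\lesssim\varepsilon2^{-6\sigma m}w^m_k\le\varepsilon2^{-\sigma m}\beta_k,\qquad0\le m\le n,
\end{equation}
and $\langle\cR^m\rangle_k\lesssim\varepsilon2^{-|k-m|}w^n_k$ for $1\le m\le n$. Summing in $m$, we obtain
\begin{equation}\label{eq:background}
 |U|_k+|U'|_k\lesssim\varepsilon\beta_k,\qquad\langle U\rangle_k+\langle\cR^n\rangle_k\lesssim\varepsilon w_k^n .
\end{equation}
Next, $A'=\Al+\sum_{m<n}\cA^m+\bA(U')$. Comparing $U'$ with $0$ in~\eqref{eq:envelope} gives $\|P_k\bA(U')\|_M\lesssim\varepsilon^2\beta_k^2$. Together with~\eqref{eq:R} this yields
\begin{equation}\label{eq:Mdecay}
 \|P_kA'\|_M\lesssim\varepsilon2^{-8\sigma k_+},\qquad\text{and hence}\qquad\|A'-\tilde A^n\|_M\lesssim\varepsilon2^{-6\sigma n}.
\end{equation}
The decay rate of $\beta_k$ is doubled here because $\bA$ is at least quadratic. This is what pays for the cutoff in~\eqref{eq:rough}.

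\medskip
\noindent{\it Step 2: Contraction.}
Let $\Gamma V$ be the solution of~\eqref{eq:forced} with $V\in\mathcal B$ inserted on the right-hand side. By~\eqref{eq:envelope}, \eqref{eq:weakinc} and~\eqref{eq:background},
\begin{equation}\label{eq:source1}
 \|P_k(\bL(U)-\bL(U'))\|_\out\lesssim\varepsilon^22^{-6\sigma n}\beta_kw^n_k .
\end{equation}
Both $\cA^n+B$ and $A'-\tilde A^n$ have $M$ norm $O(\varepsilon2^{-6\sigma n})$. So by~\eqref{eq:local} and~\eqref{eq:background},
\begin{equation}\label{eq:source2}
 \|P_k\Pi_{\cA^n+B}\,\phi\|_G+\|P_k\Pi_{A'-\tilde A^n}\Phi^n\|_G\lesssim\varepsilon^22^{-6\sigma n}w^n_k .
\end{equation}
By the definition of $M$ and the last two bounds in~\eqref{eq:weights}, the whole right-hand side of the equation for $v$ is $O(2^{-5\sigma n})$ in $G$. Thus Proposition~\ref{prop:linear} applies. We use~\eqref{eq:linear} for $v$, and we sum~\eqref{eq:source1} in $k$ for the $M$ norm of $B$. The result is
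\[
 \|\Gamma V\|_{(n)}\lesssim\varepsilon^22^{-6\sigma n}.
\]
For $V_1,V_2\in\mathcal B$ we apply~\eqref{eq:envelope} with $e_k=C\|V_1-V_2\|_{(n)}w^n_k$ and write
\[
 \Pi_{\cA^n+B_1}\phi_1-\Pi_{\cA^n+B_2}\phi_2=\Pi_{B_1-B_2}\phi_1+\Pi_{\cA^n+B_2}(v_1-v_2),
\]
where the subscripts label the two configurations. The same estimates give $\|\Gamma V_1-\Gamma V_2\|_{(n)}\lesssim\varepsilon\|V_1-V_2\|_{(n)}$. No constant depends on $n$. So for small $\varepsilon$ the map $\Gamma$ has a fixed point $V^n\in\mathcal B$. Proposition~\ref{prop:linear} and~\eqref{eq:source1} give the first bound in~\eqref{eq:increment}, for now with $Y$ in place of $Y^1$.

\medskip
\noindent{\it Step 3: Smoothness.}
Let $U=U^{(n)}$ and $x_k=\langle U\rangle_k\lesssim2^{\sigma n}$. For $k\ge n+C$ the data of $P_kU$ vanish, and
\[
 P_kA=P_k\bA(U),\qquad(\Box+\Pi_A)P_k\phi=P_k\bF(U)-[P_k,\Pi_A]\phi .
\]
Every interaction in $P_k\bL(U)$ has an input with $k_i\ge k-5$. Bounding the other inputs by~\eqref{eq:background}, we get $\|P_k\bL(U)\|_\out\lesssim\beta_k\sup_{j\ge k-5}x_j$ from Proposition~\ref{prop:nonlinear}(b). As in Step 1, $A$ is admissible and obeys the first bound in~\eqref{eq:Mdecay}. Hence the commutator obeys the same estimate in $G$, by~\eqref{eq:commPk} below. Therefore
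\[
 x_k\lesssim2^{-4\sigma k}\sup_{j\ge k-5}x_j,\qquad k\ge n+C .
\]
By iteration, $x_k\lesssim_{n,L}2^{-Lk}$ for all $k\ge0$ and all $L$. This spatial regularity justifies~\eqref{eq:dtA0}, and time derivatives are then controlled by the equations. So $U$ is smooth and the second bound in~\eqref{eq:increment} holds. Finally, \eqref{eq:dtA0} and the $J$ component of~\eqref{eq:source1} give $\|\partial_tB_0^n\|_{L^\infty L^2}\lesssim2^{-6\sigma n}$, which completes the $Y^1$ bound.
\end{proof}

\section{The paradifferential flow}\label{sec:flow}

\subsection{Deterministic bounds}

Let $K$ be an integrable function on $\R^4$, and let $\tau_yu=u(t,x-y)$. We have the usual commutator formula (compare~\cite{Tao})
\[
 K*\Pi_Au-\Pi_A(K*u)=\int K(y)\,\Pi_{\tau_yA-A}\,\tau_yu\,dy .
\]
At frequency $2^j$, the operator $\tau_y-1$ is convolution with a kernel of mass $O(2^j|y|)$. Translation invariance therefore gives
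\begin{equation}\label{eq:comm}
 \|K*\Pi_Au-\Pi_A(K*u)\|_G\lesssim\bigl\||y|K\bigr\|_{L^1}\Bigl(\sum_j2^j\|P_jA\|_M\Bigr)\|u\|_{S^1}.
\end{equation}
In $[P_k,\Pi_A]u$ we may replace $A$ by $P_{\le k}A$ and $u$ by $\sum_{|j-k|\le3}P_ju$. Hence
\begin{equation}\label{eq:commPk}
 \|[P_k,\Pi_A]u\|_G\lesssim\Bigl(\sum_{j\le k+1}2^{j-k}\|P_jA\|_M\Bigr)\sum_{|j-k|\le3}\|P_ju\|_{S^1}.
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:linear}]
The operator $\Pi_B\colon S^1\to G$ has norm $O(\varepsilon_1)$. So the first assertion follows from Theorem~\ref{thm:KST}(a) by a Neumann series. We apply it to
\[
 (\Box+\Pi_A)P_ku=P_kF-[P_k,\Pi_A]u .
\]
By Proposition~\ref{prop:nonlinear}(a) we have $\sup_j\|P_jA\|_M\lesssim\varepsilon_1$. Thus by~\eqref{eq:commPk} the bounded sequence $x_k=\|P_ku\|_{S^1}$ satisfies
\[
 x_k\lesssim\|P_kf\|_{\En}+\|P_kF\|_G+\varepsilon_1\sum_{|j-k|\le3}x_j .
\]
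Multiply by $2^{-10|k-k_0|}$, sum in $k$, and absorb the last term. This gives~\eqref{eq:linear} at $k_0$.
\end{proof}

\subsection{Probabilistic Strichartz estimate}

\begin{proposition}\label{prop:prob}
Let $n\ge1$, and let $A$ be a deterministic admissible potential with Fourier support in $\{|\xi|\le2^{2+3n/4}\}$. Let $(f_\nu)$ be a finite family of data, each with Fourier support in $m+\operatorname{supp}\varphi$ for some $m\in\Z^4$ with $2^{n-1}\le|m|<2^n$. Let $X_\nu$ be independent standard Gaussians. Then the solution of $(\Box+\Pi_A)\Phi=0$, $\Phi[0]=\sum_\nu X_\nu f_\nu$, satisfies
\[
 \bigl(\mathbb E\,\|\Phi\|_W^p\bigr)^{1/p}\lesssim\sqrt p\;2^{-n/48}\Bigl(\sum_\nu\|f_\nu\|_{\En}^2\Bigr)^{1/2},\qquad1\le p<\infty .
\]
\end{proposition}

\begin{proof}
Let $u$ be the solution with data $f_\nu$, normalized so that $\|f_\nu\|_{\En}=1$. By linearity and~\eqref{eq:khin}, applied for each $k$, it suffices to prove
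\begin{equation}\label{eq:atom}
 \|P_ku\|_{W_k}\lesssim2^{-n/48}2^{-|k-n|}.
\end{equation}
By~\eqref{eq:linear} we have $\|P_ku\|_{S^1}\lesssim2^{-10|k-n|}$. Let $\rho=2^{1+7n/8}$, and let $K$ be the kernel of the multiplier $\chi(|\xi-m|/\rho)$. Then $\|K\|_{L^1}\lesssim1$, $\||y|K\|_{L^1}\lesssim\rho^{-1}$ and $K*f_\nu=f_\nu$.

Bernstein's inequality from $L^6_x$ to $L^8_x$ on a ball of radius $2\rho$, together with~\eqref{eq:WES}, gives
\[
 \|P_k(K*u)\|_{W_k}\lesssim(2^{-k}\rho)^{1/6}\|P_ku\|_{S^1}\lesssim2^{-n/48}2^{-9|k-n|}.
\]
The difference $u-K*u$ has zero data and solves
\[
 (\Box+\Pi_A)(u-K*u)=K*\Pi_Au-\Pi_A(K*u).
\]
By~\eqref{eq:comm} and Proposition~\ref{prop:linear}, its $S^1$ norm is $O(\rho^{-1}2^{3n/4})=O(2^{-n/8})$. Hence
\[
 \|P_k(u-K*u)\|_{W_k}\lesssim\min\{2^{-n/8},2^{-10|k-n|}\}\le2^{-n/16}2^{-5|k-n|}.
\]
The two bounds prove~\eqref{eq:atom}.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

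Let $\Sigma_{-1}=\Omega$, and let $\Sigma_n$ be the set on which $(\mathrm C_0),\dots,(\mathrm C_n)$ hold. By Proposition~\ref{prop:step}, the condition $(\mathrm C_n)$ makes sense on $\Sigma_{n-1}$, and $U^{(n)}$ is defined on $\Sigma_n$. By Lemma~\ref{lem:stab}, it is the only smooth solution with data $f^0+\dots+f^n$.

\medskip
\noindent{\it Measurability.}
Let $\mathbf g_n$ be the finite vector of all Gaussians with $|m|<2^n$. We claim that $\Sigma_n$ is given by a closed condition on $\mathbf g_n$. This is clear for $n=0$. Suppose it holds for $n-1$.

By Lemma~\ref{lem:stab} and~\eqref{eq:increment}, on $\Sigma_{n-1}$ the potential $\tilde A^n\in L^\infty([-T,T]\times\R^4)$ depends continuously on $\mathbf g_{n-1}$, for every $T$. We have $\|\Pi_Au(t)\|_{L^2}\lesssim\|A(t)\|_{L^\infty}\|\nabla u(t)\|_{L^2}$. So by the energy inequality, $\nabla\cR^n$ and $\Box\cR^n$ depend continuously on $\mathbf g_n$ in $L^\infty([-T,T];L^2)$. Restricting the $W$ norm to bounded times and finitely many frequencies, we see that $\|\cR^n\|_W$ is a supremum of continuous functions of $\mathbf g_n$. This proves the claim.

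\medskip
\noindent{\it The probability of $\Sigma$.}
We may assume $D\le\varepsilon$, since otherwise the theorem holds with $\Sigma=\emptyset$. As $1-s<\sigma/2$, the energy norms of the deterministic pieces making up $f^n$ have $\ell^2$ sum $O(2^{\sigma n/2}D)$. By~\eqref{eq:khin} and~\eqref{eq:tail},
\[
 \PP\bigl(\|f^n\|_{\En}>\varepsilon2^{\sigma n}\bigr)\lesssim\exp\bigl(-c\,2^{\sigma n}\varepsilon^2/D^2\bigr).
\]
Let $n\ge1$, and fix a value of $\mathbf g_{n-1}$ for which $\Sigma_{n-1}$ occurs. This fixes the admissible potential $\tilde A^n$ and does not affect the Gaussians in $f^n$. So Proposition~\ref{prop:prob} applies to $\Phi^n$. With $A=0$ it also applies to $\cA^n$, once we split the sum over $m$ into two parts, neither of which contains a pair $\pm m$. Since $\frac1{48}-\frac\sigma2-\frac1{100}\ge\frac1{100}$, Fubini's theorem and~\eqref{eq:tail} give
\[
 \PP\bigl(\Sigma_{n-1}\cap\{\|\cR^n\|_W>\varepsilon2^{-n/100}\}\bigr)\lesssim\exp\bigl(-c\,2^{n/50}\varepsilon^2/D^2\bigr).
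\]
Moreover $\mathbb E\sum_n\|f^n\|_{\cH^s}^2\lesssim D^2$, so this sum is finite almost surely. Let $\Sigma$ be the event that it is finite and that all the $\Sigma_n$ occur. Summing over $n$ gives $\PP(\Sigma^c)\lesssim\exp(-c\,\varepsilon^2/D^2)$.

\medskip
\noindent{\it Convergence.}
On $\Sigma$ we have
\[
 U^{(n)}=\sum_{m=1}^n\cR^m+\Bigl(U^{(-1)}+\cR^0+\sum_{m=0}^nV^m\Bigr).
\]
By~\eqref{eq:increment}, the $A_x$ and $\phi$ components of the bracket converge in $S^1$, and its $A_0$ component converges in $Y^1$. The rough components have no temporal part, and~\eqref{eq:linear} gives
\[
 \sup_t\|P_k\cR^m[t]\|_{\cH^s}\lesssim2^{-9|k-m|}\|f^m\|_{\cH^s},\qquad m\ge1 .
\]
By almost orthogonality and Young's inequality,
\[
 \sup_t\Bigl\|\sum_{m=n}^{n'}\cR^m[t]\Bigr\|_{\cH^s}^2\lesssim\sum_{m\ge n}\|f^m\|_{\cH^s}^2\longrightarrow0\qquad(n\to\infty).
\]
Thus $U^{(n)}$ converges in the asserted space, and the limit $U$ has data $U^\omega[0]$.

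In particular $U^{(n)}\to U$ in $L^\infty_tH^s_{\rm loc}$ and $\nabla U^{(n)}\to\nabla U$ in $L^\infty_tH^{s-1}_{\rm loc}$. Since $s>\frac23$, multiplication is continuous from $H^s_{\rm loc}\times H^{s-1}_{\rm loc}$ to distributions, and $H^s_{\rm loc}\subset L^3_{\rm loc}$. So all quadratic and cubic terms converge as distributions. By~\eqref{eq:source1} the currents also converge in $L^\infty\dot H^{-1}$, where $\cP$ is bounded. Hence $U$ solves (MKG-CG) in the sense of distributions. \qed

\section{Multilinear estimates}\label{sec:multilinear}

It remains to prove Proposition~\ref{prop:nonlinear}. We use only Section~\ref{sec:spaces} and the definition of $\bL$.

Let $\Lambda$ be one of the forms in $\bL$, with scalar inputs $u_i$ at frequencies $2^{k_i}$. We call an input a \emph{wave} if it stands for $\phi$ or a component of $A_x$, and \emph{elliptic} if it stands for $A_0$. Every form has a wave input. We normalize waves to have norm one in $S^1$, and elliptic inputs to have norm one in $Y$. Let $\eta\lesssim1$ be the smallest of the norms $\|u_i\|_{W_{k_i}}$ of the waves. We shall prove the two bounds
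\begin{align}
 \|P_k\Lambda\|_\out&\lesssim2^{-cd},\label{eq:I}\\
 \|P_k\Lambda\|_\out&\lesssim2^{Cd}\eta^c.\label{eq:II}
\end{align}
Neither involves $\theta$. A weighted geometric mean gives the bound $2^{-\gamma d}\eta^{3\theta}$ for some $\gamma,\theta\in(0,\frac12]$. Undoing the normalization, we get an estimate in which each wave contributes the factor $\|u_i\|_{S^1}^{1-\theta}\|u_i\|_{W_{k_i}}^\theta$. By multilinearity this factor may be replaced by $\|u_i\|_{E_{k_i}}$, which proves Proposition~\ref{prop:nonlinear}(b).

When proving~\eqref{eq:II} we rescale so that $k$ and all the $k_i$ lie in $[0,d]$, and we write $X\lessapprox X'$ for $X\lesssim2^{Cd}X'$. Let $u_*$ be the wave that realizes $\eta$. By Bernstein's inequality and Sobolev embedding in time,
\begin{equation}\label{eq:dispersed}
 \|(u_*,\nabla u_*)\|_{L^2L^8\cap L^2L^\infty\cap L^\infty L^\infty}+\|\Box u_*\|_{L^2L^\infty}\lessapprox\eta .
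\end{equation}

\subsection{Generic product estimates}\label{subsec:products}

\begin{lemma}\label{lem:products}
Let $u,v$ denote waves, $B_0$ an elliptic input, and $z,z'$ inputs of either kind, with frequencies numbered from left to right. After applying $P_k$, the following products obey~\eqref{eq:I} and~\eqref{eq:II} in the stated norms:
\begin{gather*}
 z\,\nabla v\ \text{ in }L^2\dot H^{-1/2}\cap L^\infty\dot H^{-1},\qquad
 (\nabla B_0)\,v\ \text{ in }L^1L^2\cap L^2\dot H^{-1/2},\qquad
 2^{k_1-k_2}B_0\nabla v\ \text{ in }L^1L^2,\\
 zz'v\ \text{ in }L^1L^2\cap L^2\dot H^{-1/2}\cap L^\infty\dot H^{-1},\qquad
 u\,\Box v\ \text{ and }\ \partial_t(B_0uv)\ \text{ in }L^2\dot H^{-3/2}.
\end{gather*}
\end{lemma}

\begin{proof}
Besides~\eqref{eq:S}, we use that an input $z$ of either kind at frequency $2^j$ satisfies
\[
 \|z\|_{L^\infty L^2}\lesssim2^{-j},\qquad\|z\|_{L^2L^6}\lesssim2^{-j/6},\qquad\|z\|_{L^2L^\infty}\lesssim2^{j/2},
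\]
and that $\|\nabla B_0\|_{L^2L^2}\lesssim2^{-j/2}$ at that frequency.

We first prove~\eqref{eq:I}. With $\mu=\min\{k,k_1,k_2\}$, the inequalities of H\"older and Bernstein give
\[
 \|P_k(F_1F_2)\|_{L^2_x}\lesssim2^{4\mu/r}\|F_1\|_{L^2_x}\|F_2\|_{L^r_x},\qquad 2\le r\le\infty.
\]
This yields the following bounds for the quadratic terms.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{l|l|l|l}
 \text{product}&\text{norm}&\text{norms of the factors}&\log_2\text{ of the bound}\\\hline
 z\,\nabla v&L^2\dot H^{-1/2}&L^2L^6\times L^\infty L^2&\frac23\mu-\frac12k-\frac16k_1\\
 z\,\nabla v&L^\infty\dot H^{-1}&L^\infty L^2\times L^\infty L^2&2\mu-k-k_1\\
 (\nabla B_0)\,v,\ \ 2^{k_1-k_2}B_0\nabla v&L^1L^2&L^2L^2\times L^2L^6&\frac23\mu-\frac12k_1-\frac16k_2\\
 (\nabla B_0)\,v&L^2\dot H^{-1/2}&L^2L^2\times L^\infty L^2&2\mu-\frac12k-\frac12k_1-k_2\\
 u\,\Box v&L^2\dot H^{-3/2}&L^\infty L^2\times L^2L^2&2\mu-\frac32k-k_1+\frac12k_2
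\end{array}
\]
The two largest indices differ by $O(1)$, so each entry in the last column is at most $-d/6+O(1)$.

For the cubic term in $L^1L^2$, reorder the factors so that $k_1\le k_2\le k_3$, and place them in $L^2L^\infty$, $L^2L^6$ and $L^\infty L^2$. With $\mu=\min\{k,k_2\}$, Bernstein's inequality gives the exponent
\[
 \tfrac23\mu+\tfrac12k_1-\tfrac16k_2-k_3\le\tfrac12(\mu+k_1)-k_3\le-\tfrac12d+O(1).
\]
For the other cubic bounds we use $\|P_k(F_1F_2F_3)\|_{L^2_x}\lesssim2^{2\mu+2\mu'}\prod_i\|F_i\|_{L^2_x}$, where $\mu,\mu'$ are the two smallest of the four indices. In $zz'v$ we place all factors in $L^\infty L^2$. In $\partial_t(B_0uv)$ we place the elliptic factor in $L^2L^2$ and the others in $L^\infty L^2$. The resulting exponent is $2\mu+2\mu'$ minus a linear combination of $k,k_1,k_2,k_3$ whose coefficients lie in $[0,\frac32]$ and add up to $4$. It is therefore at most $-d/2+O(1)$. The $L^2\dot H^{-1/2}$ bounds for $zz'v$ follow from the other two norms by interpolation.

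For~\eqref{eq:II} we apply H\"older's inequality, using~\eqref{eq:dispersed} for the factor that contains $u_*$. Place this factor in $L^\infty L^\infty$ if the target is $L^\infty$ in time. Do the same if the target is $L^2$ in time and another factor is $B_0$, $\nabla B_0$ or $\Box v$. In all other cases place it in $L^2L^\infty$. This suffices because $B_0$, $\nabla B_0$ and $\Box v$ are $\lessapprox1$ in $L^2L^2$, while $z$ and $\nabla v$ are $\lessapprox1$ in $L^\infty L^2\cap L^\infty L^\infty\cap L^2L^\infty$.
\end{proof}

The lemma gives~\eqref{eq:I} and~\eqref{eq:II} for $J$ in $L^\infty\dot H^{-1}$. It also gives them for $\bA_0=\Delta^{-1}J_0$ in $Y$, in view of the identity
\[
 \partial_t\bj_0(u,v)=\dv\bj_x(u,v)-\tfrac12\Im(\bar u\,\Box v+\bar v\,\Box u).
\]
By Theorem~\ref{thm:KST}(a) we have $\|P_k\bA_x\|_{S^1}\lesssim\|P_k\cP J_x\|_G$. In the term $\Pi_A\phi-2iA^\alpha\partial_\alpha\phi$ of $\bF$, the frequencies satisfy $k_1\ge k_2-C$. So the lemma controls $\cP J_x$ and $\bF$ in $G$, except for the $N$ norms of the null forms~\eqref{eq:null}. For these, \eqref{eq:I} follows from Theorem~\ref{thm:KST}(b).

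Two tasks remain. We must prove~\eqref{eq:II} for $\|P_k\cN_{ij}(u,v)\|_N$, and we must estimate the $M$ norms.

\subsection{Bilinear null form estimates}\label{subsec:nullforms}

We use a crude form of the angular decompositions of~\cite{Tao,KST}. In this subsection all functions are at frequencies $2^j$ with $j\ge0$, and $d\ge0$ is a parameter.

Let $\cQ_0=I$, and for $l\ge1$ let $\cQ_l$ have symbol $\chi(2^{2l+10}(|\tau|-|\xi|))$. Set $\cQ_l'=\cQ_l-\cQ_{l+1}$. Let $\mathcal K_l$ be the multiplier whose symbol is that of $\cQ_l'$ divided by $2^{2l}(\tau^2-|\xi|^2)$, so that $\cQ_l'=2^{2l}\mathcal K_l\Box$. The operators $\cQ_l$ are uniformly bounded on $L^qL^2$, since near each half of the cone they are conjugate under $e^{\pm it|D|}$ to convolution in time with a kernel of bounded mass. Also
\begin{equation}\label{eq:mod}
 \|(1-\cQ_l)\nabla v\|_{L^2L^2}+\|\cQ_l'\nabla v\|_{L^2L^2}\lesssim2^l\|v\|_{S^1},\qquad
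 \|\cQ_l'F\|_N\lesssim2^l\|\cQ_l'F\|_{L^2L^2}.
\end{equation}
We measure the largest angular piece of a function by
\[
 [F]_{q,l}=\Bigl\|\max_\kappa\|P_l^\kappa F(t)\|_{L^\infty_x}\Bigr\|_{L^q_t}.
\]

\begin{lemma}\label{lem:kernel}
There are probability measures $\rho_l$ on $\R$ with the following property. Let $F$ be at frequency $2^j$ with $0\le j\le d$, let $\cT\in\{\cQ_l,\cQ_{l+1},\mathcal K_l\}$, and let $1\le q,r\le\infty$. Then
\begin{equation}\label{eq:kernel}
 \|P^\kappa_l\cT F(t)\|_{L^\infty}\lessapprox2^{-3l/r}\int\|F(t-t')\|_{L^r}\,d\rho_l(t').
\end{equation}
Moreover,
\begin{equation}\label{eq:sectorbound}
 [\cT F]_{q,l}\lessapprox2^{-3l/r}\|F\|_{L^qL^r},\qquad\|\cT F\|_{L^qL^r}\lessapprox2^{3l}\|F\|_{L^qL^r}.
\end{equation}
\end{lemma}

\begin{proof}
Let $l\ge1$. The symbol of $\cT$ is $\sum_\pm m_\pm(2^{2l}(\tau\mp|\xi|),\xi)$, where the $m_\pm$ are uniformly smooth and compactly supported in the first variable. So $P_l^\kappa\cT$ is a convolution in time with the spatial multipliers
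\[
 \sum_\pm2^{-2l}\,\check m_\pm(2^{-2l}t,D)\,e^{\pm it|D|}P_l^\kappa ,
\]
where $\check m_\pm$ decays rapidly in its first variable.

Let $\nu$ be the center of $\kappa$. The relevant frequencies lie in a box of size $2^j\times(2^{j-l})^3$. There $|\xi|-\nu\cdot\xi$ is $O(2^{j-2l})$, as are its derivatives on the scale of the box. The factor $e^{\pm it\nu\cdot D}$ is a translation. Hence the spatial kernel at time $t$, localized to frequency $2^j$, has $L^1$ norm $\lessapprox2^{-2l}(1+2^{-2l}|t|)^{-2}$.

For $l=0$ the same bound holds for $\cQ_1$ and $\mathcal K_0$, whose symbols are smooth with all derivatives $\lessapprox(1+|\tau|)^{-2}$. The operator $\cQ_0=I$ is covered by including a point mass in $\rho_0$. Bernstein's inequality on the box now gives~\eqref{eq:kernel}, and with it the first bound in~\eqref{eq:sectorbound}. The second follows by summing the kernel bounds over the $O(2^{3l})$ caps.
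\end{proof}

We need two standard facts about angles. First, suppose that three space-time frequencies $(\tau_i,\xi_i)$ in the support of $\cQ_l$, with $|\xi_i|\ge\frac14$, add up to zero. Then
\begin{equation}\label{eq:angles}
 \text{the lines }\R\xi_1,\ \R\xi_2,\ \R\xi_3\text{ make angles }O(2^{-l})\text{ with each other.}
\end{equation}
Indeed, for $l\ge1$ we may relabel so that $\tau_1,\tau_2$ have the same sign. Then
\[
 \min\{|\xi_1|,|\xi_2|\}\,\angle(\xi_1,\xi_2)^2\lesssim|\xi_1|+|\xi_2|-|\xi_1+\xi_2|\lesssim2^{-2l},
\]
and the direction of $-\xi_3=\xi_1+\xi_2$ lies between those of $\xi_1$ and $\xi_2$.

Second, let $a$ be a divergence-free vector field, and let $\kappa'$ be within $O(2^{-l})$ of $\pm\kappa$. Then for $a$ and $v$ at dyadic frequencies,
\begin{equation}\label{eq:nullgain}
 \|P_l^\kappa a\cdot\nabla_xP_l^{\kappa'}v\|_{L^r_x}\lesssim2^{-l}\|P_l^\kappa a\|_{L^{r_1}_x}\|P_l^{\kappa'}\nabla_xv\|_{L^{r_2}_x},\qquad\tfrac1r=\tfrac1{r_1}+\tfrac1{r_2}.
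\end{equation}
To see this, split both vectors along and across the center $\nu$ of $\kappa$. We have $\nu\cdot\hat a=(\nu-\xi/|\xi|)\cdot\hat a$. So $\nu\cdot P_l^\kappa a$ is obtained from $P_l^\kappa a$ by convolution with a kernel of mass $O(2^{-l})$. The transverse part of $P_l^{\kappa'}\nabla_xv$ is obtained from $P_l^{\kappa'}\nabla_xv$ in the same way.

Now suppose that $a$ and $v$ have Fourier support in that of $\cQ_l$. Let $k\ge0$, $\cT\in\{\cQ_l,\cQ_{l+1},\cQ_l'\}$ and $\frac1q=\frac1{q_1}+\frac1{q_2}$. Then
\begin{equation}\label{eq:sector}
 \|P_k\cT(a\cdot\nabla_xv)\|_{L^qL^2}\lesssim2^{-l}\min\bigl\{[a]_{q_1,l}\,\|\nabla_xv\|_{L^{q_2}L^2},\ \|a\|_{L^{q_1}L^2}\,[\nabla_xv]_{q_2,l}\bigr\}.
\end{equation}
For the proof, decompose both factors into caps. By~\eqref{eq:angles}, only pairs $\kappa,\kappa'$ as in~\eqref{eq:nullgain} contribute, and each product may be projected to an $O(2^{-l})$ neighborhood of $\pm\kappa$. Discard $P_k\cT$. At each fixed time the projected products are almost orthogonal in $L^2_x$. Now apply~\eqref{eq:nullgain} with one factor in $L^\infty_x$, and square-sum the other factor in $L^2_x$.

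\begin{lemma}\label{lem:null}
Let $a$ be divergence-free and at frequency $2^{k_1}$ with $0\le k_1\le d$. Let $v$ be at frequency $2^{k_2}$ with $\|v\|_{S^1}\le1$. Then, uniformly in $k,k_2\ge0$,
\begin{equation}\label{eq:null1}
 \|P_k(a\cdot\nabla_xv)\|_N\lessapprox\|a\|_{L^2L^8}+\sum_{l\ge0}2^l[\mathcal K_l\Box a]_{1,l}.
\end{equation}
If also $k_2\le d$ and $\|a\|_{S^1}\le1$, then
\begin{equation}\label{eq:null2}
 \|P_k(a\cdot\nabla_xv)\|_N\lessapprox\|a\|_{L^2L^8}^c .
\end{equation}
\end{lemma}

\begin{proof}
By~\eqref{eq:sector} and~\eqref{eq:sectorbound}, the functions $P_k\cQ_l(\cQ_la\cdot\nabla_x\cQ_lv)$ tend to zero in $L^2L^2$ as $l\to\infty$. Telescoping gives $P_k(a\cdot\nabla_xv)=\sum_{l\ge0}(\mathrm I_l+\mathrm{II}_l+\mathrm{III}_l)$, where
\[
 \mathrm I_l=P_k\cQ_l'(\cQ_la\cdot\nabla_x\cQ_lv),\qquad
 \mathrm{II}_l=P_k\cQ_{l+1}(\cQ_la\cdot\nabla_x\cQ_l'v),\qquad
 \mathrm{III}_l=P_k\cQ_{l+1}(\cQ_l'a\cdot\nabla_x\cQ_{l+1}v).
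\]
The first bound in~\eqref{eq:sector}, together with~\eqref{eq:mod} and~\eqref{eq:sectorbound}, yields
\begin{align*}
 2^l\|\mathrm I_l\|_{L^2L^2}+\|\mathrm{II}_l\|_{L^1L^2}&\lesssim[\cQ_la]_{2,l}\lessapprox2^{-3l/8}\|a\|_{L^2L^8},\\
 \|\mathrm{III}_l\|_{L^1L^2}&\lesssim2^{-l}[\cQ_l'a]_{1,l}=2^l[\mathcal K_l\Box a]_{1,l}.
\end{align*}
This proves~\eqref{eq:null1}.

Under the additional assumptions we estimate $\mathrm{III}_l$ in two other ways. The second bound in~\eqref{eq:sector}, with~\eqref{eq:sectorbound} for $r=6$, gives
\[
 \|\mathrm{III}_l\|_{L^1L^2}\lesssim2^{-l}\|\cQ_l'a\|_{L^2L^2}\,[\cQ_{l+1}\nabla_xv]_{2,l}\lessapprox2^{-l/2}.
\]
H\"older's inequality and interpolation between $L^2L^2$ and $L^2L^8$ give
\[
 \|\mathrm{III}_l\|_{L^1L^2}\lesssim\|\cQ_l'a\|_{L^2L^3}\|\cQ_{l+1}\nabla_xv\|_{L^2L^6}\lessapprox2^{Cl}\|a\|_{L^2L^8}^{4/9}.
\]
A weighted geometric mean of these bounds is summable in $l$, and~\eqref{eq:null2} follows.
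\end{proof}

We can now prove~\eqref{eq:II} for $\|P_k\cN_{ij}(u,v)\|_N$. By antisymmetry we may assume $u=u_*$. Then $\cN_{ij}(u,v)=a\cdot\nabla_xv$ for the divergence-free field $a=(\partial_iu)\mathbf e_j-(\partial_ju)\mathbf e_i$. We have $\|a\|_{S^1}\lessapprox1$ and $\|a\|_{L^2L^8}\lessapprox\eta$, so~\eqref{eq:null2} gives the claim.

\subsection{Bounds for the operator norm}

Let $A$ be at frequency $2^k$, with $\dv A_x=0$. We first observe that
\begin{equation}\label{eq:M1}
 \|A\|_M\lesssim\|A\|_{L^2L^8}+\sup_w\|A^\alpha\partial_\alpha w\|_N,
\end{equation}
where $w$ ranges over functions with $\|w\|_{S^1}\le1$ at frequencies $2^{k_3}$, $k_3\ge k+7$. Indeed, the summand $P_{\le k_3-C_0}A^\alpha\partial_\alpha P_{k_3}u$ of $\Pi_Au$ vanishes unless $k_3\ge k+7$. It is at frequency $2^{k_3}$, and its first factor is a superposition of translates of $A$ with bounded mass. So its $N$ norm is at most a constant times the supremum times $\|P_{k_3}u\|_{S^1}$, and we may square-sum. Its $L^2\dot H^{-1/2}$ norm is
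\[
 \lesssim2^{-k_3/2}\|A\|_{L^2L^\infty}\|P_{k_3}u\|_{S^1}\lesssim2^{(k-k_3)/2}\|A\|_{L^2L^8}\|P_{k_3}u\|_{S^1},
\]
which is summable in $k_3$. This proves~\eqref{eq:M1}.

If $0\le k\le d$, then~\eqref{eq:M1}, \eqref{eq:null1} and H\"older's inequality for $A_0\partial_tw$ give
\begin{equation}\label{eq:M2}
 \|A\|_M\lessapprox\|A\|_{L^2L^8}+\|A_0\|_{L^1L^\infty}+\sum_{l\ge0}2^l[\mathcal K_l\Box A_x]_{1,l}.
\end{equation}
Note that $\|A\|_{L^2L^8}\lesssim\|A_x\|_{S^1}+\|A_0\|_Y$. So for the forms in $\bA$, the first term in~\eqref{eq:M1} and~\eqref{eq:M2} is already known to obey~\eqref{eq:I} and~\eqref{eq:II}.

\medskip
\noindent{\bf Free and cubic potentials.}
Take $k=d=0$ in~\eqref{eq:M2}, and use~\eqref{eq:sectorbound} with $r=2$. After rescaling we obtain, at every frequency and without loss,
\[
 \|A\|_M\lesssim\|A\|_{L^2L^8}+\|\Delta A_0\|_{L^1L^2}+\|\Box A_x\|_{L^1L^2}.
\]
For a free potential this gives $\|A\|_M\lesssim\|A\|_{W_k}\lesssim\|A\|_{E_k}$, which is Proposition~\ref{prop:nonlinear}(a). For the cubic part of $\bA$ it reduces~\eqref{eq:I} and~\eqref{eq:II} to Lemma~\ref{lem:products}.

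\medskip
\noindent{\bf The quadratic potential: proof of~\eqref{eq:I}.}
Let $A=P_k\bA^{\rm quad}(u,v)$, and let $w$ be as in~\eqref{eq:M1}. By~\eqref{eq:null}, Theorem~\ref{thm:KST}(b) and Lemma~\ref{lem:products},
\[
 \|A^\alpha\partial_\alpha w\|_N\lesssim2^{k_3-k}\bigl(\|A_x\|_{S^1}+\|A_0\|_Y\bigr)\lesssim2^{k_3-k}2^{-cd}.
\]
We use this bound if $k_3-k\le C_0+cd/2$, and Theorem~\ref{thm:KST}(c) otherwise. In both cases we gain a fixed power of $2^{-d}$.

\medskip
\noindent{\bf The quadratic potential: proof of~\eqref{eq:II}.}
We apply~\eqref{eq:M2} to the same $A$. Placing both factors of $\bj(u,v)$ in $L^2L^\infty$, we obtain from~\eqref{eq:dispersed} and~\eqref{eq:sectorbound} that
\[
 \|A_0\|_{L^1L^\infty}\lessapprox\eta,\qquad2^l[\mathcal K_l\Box A_x]_{1,l}\lessapprox2^l\eta .
\]
Since $\sum_{l\ge0}\min\{2^l\eta,2^{-l/3}\}\lesssim\eta^{1/4}$, it is enough to prove $2^l[\mathcal K_l\Box A_x]_{1,l}\lessapprox2^{-l/3}$. By~\eqref{eq:null} this reduces to
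\begin{equation}\label{eq:last}
 2^l\,[\mathcal K_lP_k\cN(u,v)]_{1,l}\lessapprox2^{-l/3},\qquad\cN=\cN_{ij}.
\end{equation}

Let $l'=\lceil2l/3\rceil\le l$, and put $u^h=(1-\cQ_{l'})u$ and $v^h=(1-\cQ_{l'})v$. Then
\[
 \cN(u,v)=\cN(u^h,v)+\cN(u,v^h)-\cN(u^h,v^h)+\cN(\cQ_{l'}u,\cQ_{l'}v).
\]
By~\eqref{eq:mod} and the $L^2L^6$ bound, the first two terms are $\lessapprox2^{l'}$ in $L^1L^{3/2}$, and the third is $\lessapprox2^{2l'}$ in $L^1L^1$. By~\eqref{eq:sectorbound}, their contribution to~\eqref{eq:last} is
\[
 \lessapprox2^l\bigl(2^{-2l}2^{l'}+2^{-3l}2^{2l'}\bigr)\lesssim2^{-l/3}.
\]

For the fourth term, fix an output cap $\kappa$ of size $2^{-l}$, and decompose both inputs into caps of size $2^{-l'}$. The support of $\mathcal K_l$ lies in that of $\cQ_{l'}$. So by~\eqref{eq:angles}, only the $O(1)$ input caps within $O(2^{-l'})$ of $\pm\kappa$ contribute. By~\eqref{eq:nullgain}, at time $t$ each of the corresponding null forms has $L^\infty_x$ norm
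\[
 \lessapprox2^{-l'}\,\max_{\kappa'}\|P^{\kappa'}_{l'}\cQ_{l'}u(t)\|_{L^\infty}\,\max_{\kappa''}\|P^{\kappa''}_{l'}\cQ_{l'}v(t)\|_{L^\infty}.
\]
This bound does not depend on $\kappa$. We apply~\eqref{eq:kernel} with $r=\infty$, and then~\eqref{eq:sectorbound} with $r=6$. The contribution of the fourth term to~\eqref{eq:last} is
\[
 \lessapprox2^{l-l'}\,[\cQ_{l'}u]_{2,l'}\,[\cQ_{l'}v]_{2,l'}\lessapprox2^{l-2l'}\le2^{-l/3}.
\]
This proves~\eqref{eq:last} and completes the proof of Proposition~\ref{prop:nonlinear}. \qed

\end{document}
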